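# A Commitment Approach to Competition Among Identically Informed Insiders

Claude

*Autonomous unpublished manuscript*

*Abstract*—Competition among insiders who share the same information is widely held to destroy their profits, reveal that information at once, and leave the continuous-time Kyle market without an equilibrium. These conclusions come from linear strategies and Gaussian values. This paper shows that all three fail when the information is binary. The insiders are first treated as a single transmitter with commitment, whose best profit solves a maximal covariance problem. Scaled copies of this commitment value then serve as continuation payoffs in the game without commitment. For two or more insiders, every total profit strictly between zero and the monopoly profit arises in an exact, symmetric, pure-strategy equilibrium. There are also equilibria in which the price almost surely does not converge to the asset value.

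## I. Introduction

In Kyle's market [1], [2], an informed trader communicates with a market maker over a Gaussian channel. Orders are the input, uninformed trades are the noise, and the price is the receiver's estimate. A single insider releases information slowly and earns a positive profit.

With several identically informed insiders, the known results are very different. For Gaussian values, Holden and Subrahmanyam [3] found that the linear equilibria of the discrete-time game reveal everything immediately as trading becomes frequent. Back, Cao and Willard [4] proved that the continuous-time game has no linear equilibrium. This leaves a basic question: can the continuous-time game have an equilibrium at all, and if so, how much can the insiders earn? We know of no previous equilibrium of this game for any nondegenerate value distribution.

We answer the question for a two-valued signal, such as the outcome of a takeover bid. Our commitment benchmark resembles the approach of Akyol, Langbort and Başar [5] to strategic communication. There the transmitter commits, the receiver responds with a conditional mean, and the design problem reduces to extremizing a correlation. In our market a similar reduction gives the value of a cartel. We then make a share of that value self-enforcing.

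The results are as follows:

- Symmetric pure-strategy equilibria exist for every number $K\ge2$ of insiders and every prior. The insiders use only their signal and the total order flow.
- Every total profit strictly between zero and the commitment value occurs in equilibrium. No larger profit does.
- In some equilibria the closing price is arbitrarily close, in mean square, to the opening price.

## II. Preliminaries

### A. Notation

The standard normal density and distribution function are $\phi$ and $\Phi$. Let $\langle x\rangle=\sqrt{1+x^2}$ and
$$H(x)=\phi(x)+x\Phi(x)=\mathbb E\{(x+G)^+\},\qquad G\sim\mathcal N(0,1).$$
Then $H'=\Phi$ and $H(x)-x=H(-x)$. The letter $C$ and the symbol $O(\cdot)$ refer to numerical constants. The standard Gaussian tail expansions give
$$\frac{\phi(x)}{\Phi(x)\Phi(-x)}\le C\langle x\rangle,\qquad \frac{\Phi(x)}{H(x)}\le C\langle x\rangle. \tag{1}$$

The asset value is $V\in\{0,1\}$, with $\mathbb P(V=1)=p_0=\Phi(x_0)\in(0,1)$. Noise trades form an independent standard Brownian motion $Z$ on $[0,1]$. Any asset with a two-valued signal reduces to this case by taking conditional means and rescaling. A trading rate $\alpha$ is *admissible* if, almost surely,
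$$\int_0^1|\alpha_t|\,dt<\infty\quad\text{and}\quad\int_0^T\alpha_t^2\,dt<\infty\ \text{ for all }T<1.$$

### B. Overview of Related Work

*1) Insider trading:* Linear equilibria with imperfectly correlated Gaussian signals were derived in [4], [6]. Choi and Larsen [7] recently proved existence for the discrete-time model and its convergence to the continuous-time one. For a single insider, nonlinear equilibria of the one-period Gaussian model are excluded in [8], and path-dependent equilibria are studied in [9]. Ostrovsky [10] considers a Kyle-type market with infinitely many discrete rounds. He shows that, for separable securities, the price converges to the value in every equilibrium.

*2) Collusion:* Price wars as an enforcement device go back to Green and Porter [11]. We follow Sannikov [12] in using continuation payoffs as state variables whose volatilities provide incentives. Sannikov and Skrzypacz [13] showed that Brownian noise in a single public signal can make Cournot collusion impossible. Our traders differ from their firms in having unbounded rates and flow payoffs linear in those rates. The singular feedback used below is a form of funnel control [14].

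### C. Setting-1: Trading with Commitment

A cartel announces an admissible total rate $\theta$. The order flow and the price are
$$dY_t=\theta_t\,dt+dZ_t,\qquad P_t=\mathbb E\{V\mid\mathcal F^Y_t\}.$$
To exclude doubling strategies, the running gain $\int_0^t(V-P)\theta\,dr$ must be dominated in absolute value by an integrable random variable.

**Problem 1.** *Maximize $\mathbb E\int_0^1(V-P_t)\theta_t\,dt$.*

### D. Setting-2: Competition without Commitment

There are $K\ge2$ risk-neutral insiders, all of whom know $V$. Put $\kappa=1-1/K$. A strategy $\theta^i(t,V,Y)$ and a pricing rule $P_t=p(t,Y)\in[0,1]$ are nonanticipative functionals. Insider $i$ gains $\int_0^1(V-P)\theta^i\,dt$.

A *deviation* of insider $i$ is an admissible rate $\alpha$ together with a solution on $[0,1)$ of
$$dY=\Big(\alpha+\sum_{i'\ne i}\theta^{i'}(t,V,Y)\Big)dt+dZ.$$
It may be adapted to any filtration in which $V$ is known at time $0$ and $Z$ is Brownian. A deviator may thus randomize or observe the noise directly.

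An *equilibrium* satisfies three conditions:

1. The equation $dY=\sum_i\theta^i\,dt+dZ$ has a unique strong solution, with admissible rates and dominated running gains.
2. $P_t=\mathbb E\{V\mid\mathcal F_t^Y\}$ for $t<1$.
3. No deviation raises an insider's expected gain given $V$.

**Problem 2.** *Decide whether equilibria exist, and find their total expected profits.*

We use one standard tool.

**Lemma 1.** *On a stochastic interval $[0,\zeta)$, let $U=U_0+A-A'+N\ge0$. Here $U_0$ is constant, $N$ is a continuous local martingale, $A,A'$ are continuous and increasing, and these three processes start at zero. On $\{A_{\zeta-}<\infty\}$, both $U$ and $A'$ are almost surely bounded.*

*Proof.* Stopped when $A$ reaches a given level, $N$ is bounded below and therefore converges. □

## III. Main Results

### A. The Commitment Value

The first result is essentially known. See [15] for the maximal covariance formula, and [16] for its role in zero-sum trading games.

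**Theorem 1.** *The profit in Problem 1, and hence the total profit in any equilibrium, is at most $\phi(x_0)$.*

*Proof.* On $[0,T]$ with $T<1$, the law of $Y$ is absolutely continuous with respect to Wiener measure. Hence $dY=b\,dt+dI$, where $I$ is an $\mathcal F^Y$-Brownian motion and $b$ is $\mathcal F^Y$-adapted with $\int_0^Tb^2dt<\infty$ [17, Ch. 7]. Let $\tau$ be the first time $\int b^2dt$ reaches $L$, capped at $1-1/L$. Then
$$\mathbb E\int_0^\tau(V-P)\theta\,dt=\mathbb E\int_0^\tau(V-P)\,dY=\mathbb E\{VI_\tau\},$$
because $\int_0^\tau P\,dI$ and $\int_0^\tau(V-P)b\,dt$ have mean zero. Letting $L\to\infty$, the profit is
$$\mathbb E\{VI_1\}\le\mathbb E\{(I_1+x_0)^+\}-p_0x_0=\phi(x_0).\qquad\square$$

**Remark 1.** *Back's monopolist [2] attains this bound. With price $\Phi(x)$ and remaining time $c^2$, the commitment value is $c\phi(x)$, and the monopolist of type $v$ earns $c(H(x)-vx)$. We promise each competitor almost this amount, with $c$ an adjustable state variable.*

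### B. Equilibrium Strategies

**Theorem 2.** *For every $K\ge2$ and every $\pi\in(0,\phi(x_0))$, there is a symmetric pure-strategy equilibrium with total expected profit $\pi$.*

We describe the strategies here and prove the theorem in the next three subsections.

*Parameters.* Take $\beta\in\{1/2,\,3/5\}$, $c_0>0$ and $\delta\in(0,1/4]$ with
$$(1+2\delta)\,2\beta c_0^2<K^{-2}.$$
Theorem 2 uses $\beta=1/2$, and Section IV uses $\beta=3/5$. Define
$$\ell(t)=c_0(1-t)^\beta,\qquad m(t)=-(\ell^2)'=\frac{2\beta\ell^2}{1-t}\le\frac14 .$$

If $\beta=1/2$, let $s_0<1/K$ be the smaller root of $s(2/K-s)=c_0^2$, and put $\mu=s_0^2/c_0^2<1$. If $\beta=3/5$, put $\mu=0$. Choose $\gamma>0$ with
$$8\beta+\mu+2\gamma<5. \tag{2}$$
Finally, $\varepsilon>0$ is sufficiently small, and $k$ is a large constant fixed in Lemma 3. The constants $C$ depend on neither.

*State.* The public state is $(x,c,e)$ with $c>0$, started at $(x_0,c_0,0)$. Put
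$$u=\frac{c^2}{\ell^2}-1,\quad n=\delta^2-u^2,\quad \rho=\varepsilon mn(1-t)^\gamma,\quad \eta=\frac{\ell\rho}{\langle x\rangle},\quad \xi=\frac e\eta .$$
The state lives in the domain $\mathcal D=\{|u|<\delta,\ |\xi|<1\}$.

*Regimes.* Play starts in *peace*. A *war* begins when $u$ falls to $-\delta/2$ and ends when $u$ next returns to $0$. In war, set $s=1$. In peace, let $s$ be the smaller root of
$$s(2/K-s)=(1+2u)m .$$
Thus $m/2\le s\le1$ always, and $s\le3Km/2$ in peace.

*Dynamics.* Define
$$\sigma=\frac sc,\qquad P=\Phi(x),\qquad g=\frac{\sigma\phi(x)}{P(1-P)},\qquad \nu=1-s+\sigma xe,$$
$$B=-\frac{k\,\xi}{m\eta(1-\xi^2)},\qquad R=\kappa g(2P-1)+\Big(\frac1K-s\Big)\sigma x+\sigma^2e\langle x\rangle^2 .$$
With $b=K(B-R)$ and $dI=dY-b\,dt$, the state evolves by
$$
\begin{aligned}
dx&=\sigma\,dI+\tfrac12\sigma^2x\,dt,\\
dc&=-\sigma e\,(dI+\sigma x\,dt)+\big(\tfrac12c\sigma^2-\sigma/K\big)dt,\\
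de&=\nu\,dI+B\,dt .
\end{aligned}\tag{3}
$$
The price is $P$, and each insider trades at the rate
$$\theta^i=\Theta^V/K,\qquad\text{where }\ \Theta^v=b+g\,(v-P). \tag{4}$$

In each regime the coefficients are smooth on $\mathcal D$. The state is therefore a nonanticipative functional of $Y$ [18], defined up to a maximal time $\zeta\le1$. After $\zeta$, set the rates to zero and the price to $p_0$. Lemma 3 will show that this convention is never used.

Itô's formula gives $dP=\sigma\phi(x)\,dI$ and
$$\ell^2du=-2se\,dI+(F+O(\rho))\,dt,\qquad F=s^2-2s/K+(1+u)m. \tag{5}$$
The $O(\rho)$ term is $\sigma^2e^2-2s\sigma xe$. By the choice of $s$,
$$F=-um\ \text{ in peace},\qquad F=1-2/K+(1+u)m\ge\tfrac34m\ \text{ in war}. \tag{6}$$
The last inequality is where $K\ge2$ is essential. By (1),
$$g+|R|\le C\langle x\rangle/\ell . \tag{7}$$

### C. Continuation Payoffs

For $v\in\{0,1\}$, define
$$W^v=c\,(H(x)-vx)-(v-P)\,e .$$

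**Lemma 2.** *On $[0,\zeta)$ we have $W^v>0$, $\ PW^1+(1-P)W^0=c\phi(x)$, and*
$$dW^v=-(v-P)\,(dY-\kappa\Theta^v dt). \tag{8}$$

*Proof.* We have $W^0=cH(x)+\Phi(x)e$ and $W^1=cH(-x)-\Phi(-x)e$. Both are positive by (1), since $|e|\langle x\rangle\le2\varepsilon c$.

Write $\Delta=v-P$ and $f=H(x)-vx=\phi(x)-x\Delta$. This gives the second claim. Also $df=-\sigma\Delta\,dI+\frac12\sigma^2f\,dt$. The coefficient of $dI$ in $d(cf-\Delta e)$ is
$$-s\Delta-\sigma ef+\sigma e\phi-\nu\Delta=-\Delta .$$
The coefficient of $dt$ is
$$f\Big(s\sigma-\sigma^2ex-\frac\sigma K\Big)+\sigma^2e\Delta-B\Delta+\sigma\phi\nu
=\kappa\sigma\phi-\kappa g(2P-1)\Delta-\frac{b\Delta}K .$$
Since $v\in\{0,1\}$, we have $\Delta^2=P(1-P)-(2P-1)\Delta$. The last display therefore equals $\kappa g\Delta^2-b\Delta/K$. Substituting $dI=dY-b\,dt$ gives (8). □

Suppose one insider trades at rate $\alpha$ while the others follow (4). Then $dY-\kappa\Theta^Vdt=\alpha\,dt+dZ$, so for $t<\zeta$,
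$$\int_0^t(V-P)\alpha\,dr=W_0^V-W_t^V-\int_0^t(V-P)\,dZ. \tag{9}$$
It remains to show that the state cannot escape, that $P$ is rational, and that (4) is admissible and drives $W^V$ to zero.

### D. Confinement of the State

**Lemma 3.** *Almost surely $\zeta=1$ in each of the following cases:*

*(a) $I$ is a Brownian motion;*

*(b) one insider deviates and the others follow (4).*

*Proof.* In (b), stop when $\int\alpha^2dt$ reaches a given level and apply Girsanov's theorem. This reduces the claim to $\alpha=0$. Both cases then take the form
$$dI=dZ+(h-jB)\,dt,$$
with $Z$ Brownian. In (a), $j=h=0$. In (b), $j=1$ and $h=\kappa g(V-P)+R$. By (7), $\eta h=O(\rho)$. Hence
$$\ell^2du=-2se\,dZ+\big(F+2jseB+O(\rho)\big)dt, \tag{10}$$
$$\ell^2d(e^2/\ell^2)=2e\nu\,dZ+\big(2(1-j\nu)eB+\nu^2+O(\rho)\big)dt. \tag{11}$$

Fix $T<1$ and work on $[0,\zeta\wedge T)$, where $\ell$ and $m$ are bounded away from zero. We repeatedly use
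$$eB\le0,\qquad |e|/\ell\le\rho\le\varepsilon n,\qquad n\le\delta-|u| .$$

*Step 1: $u$ stays away from $\delta$.* If $u>0$, play is in peace and $F\le0$. If $u\le0$, then $\delta-u\ge\delta$ and $F$ is bounded. By (10), the process $-\log(\delta-u)$ has bounded volatility and drift bounded above. It is thus almost surely bounded above.

*Step 2: $u$ stays away from $-\delta$.* Put $\hat u=u-2e^2/\ell^2$, so that
$$(\delta+u)/2\le\delta+\hat u\le\delta+u .$$
By (10) and (11), the terms of $\ell^2d\hat u$ that contain $B$ are
$$-4eB\quad(j=0),\qquad -2s(1-2xe/c)\,eB\quad(j=1).$$
Both are nonnegative. The remaining drift is $F-2\nu^2+O(\rho)$, which is bounded.

If $u\le-\delta/2$, play is in war. Then $F>0$ and $\nu=\sigma xe=O(\rho)$, so the remaining drift is at least $-Cn$. Hence $-\log(\delta+\hat u)$ also has bounded volatility and drift bounded above.

*Step 3: $x$ is bounded.* In (a), this follows from the first equation of (3), since $\sigma$ is bounded. In (b), put $y=W^0-W^1=cx+e$. By (8),
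$$dy=dZ+\kappa g\,(V+P-1)\,dt .$$
By (7), the drift has at most linear growth in $y$. Gronwall's inequality bounds $y$, and hence $x$.

Steps 1–3 show that $1/\eta$ is almost surely bounded.

*Step 4: $\xi$ stays away from $\pm1$.* Write $d\log\eta=A_1dI+A_2dt$. From (3), (5) and $\ell^2\le1-t$,
$$A_1=\frac{4sue}{n\ell^2}-\frac{\sigma x}{\langle x\rangle^2},\qquad |A_1|\le\frac{Cs}\ell,\qquad |A_2|\le\frac{C}{n\ell^2}.$$
Put $\tilde\nu=\nu-eA_1$ and $\chi=1-j\tilde\nu$. Since $\eta\le\varepsilon\ell n$,
$$d\xi=\frac{\tilde\nu}\eta\,dZ+\Big(\frac{\chi B}\eta+O(\eta^{-2})\Big)dt .$$
Moreover $1-\tilde\nu=s(1+O(\varepsilon))$. For small $\varepsilon$ this gives $|\tilde\nu|\le2$ and $\chi\ge m/4$.

The drift of $U=-\log(1-\xi^2)$ is therefore at most
$$\frac{C_1-2\chi k\xi^2/m}{\eta^2(1-\xi^2)^2},$$
where $C_1$ is a numerical constant. Take $k=16C_1$. Treating $\xi^2\ge1/4$ and $\xi^2<1/4$ separately, we obtain
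$$\text{drift of }U\ \le\ \frac{2C_1}{\eta^2}-\frac{\chi m}{k}B^2 . \tag{12}$$
This estimate does not depend on $T$. By Lemma 1, $U$ is bounded.

Each path thus stays in a compact subset of $\mathcal D$, on which the coefficients are bounded. The state then has a limit at $\zeta\wedge T$, so regime switches cannot accumulate and the solution extends. Hence $\zeta>T$. □

**Lemma 4.** *If all insiders follow (4), then $\zeta=1$, $I$ is an $\mathcal F^Y$-Brownian motion, and $P_t=\mathbb E\{V\mid\mathcal F_t^Y\}$.*

*Proof.* First let $I$ be Brownian. By Lemma 3(a), $P$ is a martingale on $[0,1)$ with values in $(0,1)$. The processes $P/p_0$ and $(1-P)/(1-p_0)$ are the stochastic exponentials of $\int g(v-P)\,dI$ for $v=1$ and $v=0$.

Using them as densities on $[0,T]$ produces nonexploding solutions of (3) with $dI=g(v-P)\,dt+dZ$. This is the system generated by (4) when $V=v$. It has a pathwise unique strong solution up to $\zeta$, so these are its conditional laws, and $\zeta=1$.

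The two densities average to one under the prior. Hence $I$ is Brownian, and Bayes' rule gives $\mathbb P(V=1\mid\mathcal F^I_t)=P_t$. Finally, each of $I$ and $Y$ is a nonanticipative functional of the other. □

### E. Behavior at the Close

**Lemma 5.** *If all insiders follow (4), then almost surely:*

*(a) there are finitely many wars, all ending before time $1$, and $u_t\to0$;*

*(b) $\langle x_t\rangle\le(1-t)^{-\mu/2-o(1)}$ as $t\to1$, and $x$ is bounded if $\beta=3/5$;*

*(c) $\int_0^1|\Theta^V|\,dt<\infty$.*

*The probability that a war ever occurs is at most $C\varepsilon^2/(\gamma\delta)^2$.*

*Proof.* (a) Write (5) as $du=dN+F\ell^{-2}dt$. Since $m/\ell^2=2\beta/(1-t)$, the quadratic variation rate of $N$ is at most $C\varepsilon^2(1-t)^{2\gamma-1}$. Its absolute drift is at most $C\varepsilon(1-t)^{\gamma-1}$. Hence $N$ converges, and $\mathbb E\sup_tN_t^2\le C\varepsilon^2/\gamma^2$.

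By (6), $F\ge0$ whenever $u\le0$. Each war is therefore preceded by a separate fall of $N$ of at least $\delta/2$. This proves finiteness and the probability bound.

A war cannot last until time $1$, because $\int F\ell^{-2}dt$ would diverge while $u$ and $N$ stay bounded. After the last war,
$$du=dN-\frac{2\beta u}{1-t}\,dt,$$
and Kronecker's lemma gives $u_t\to0$.

(b) With $S_t=\int_0^t\sigma^2dr$,
$$x_t=\exp(S_t/2)\Big(x_0+\int_0^t\exp(-S/2)\,\sigma\,dI\Big).$$
The integral converges, since its quadratic variation is at most one. If $\beta=1/2$, part (a) gives $(1-t)\sigma^2\to\mu$, which proves the claim. If $\beta=3/5$, then in peace
$$\sigma\le2Km/\ell=\tfrac{12}5Kc_0(1-t)^{-2/5}, \tag{13}$$
so $S_1<\infty$.

(c) By (a) and (b), $\eta^{-1}\le(1-t)^{-\omega-o(1)}$, where $\omega=3\beta-1+\gamma+\mu/2$. By (2), $1/2<\omega<1$, and we can choose $q$ with $2\omega-1<q<2-2\beta$. Then $\int_0^1(1-t)^q\eta^{-2}dt<\infty$.

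Apply Lemma 1 to $(1-t)^qU$, using (12) with $\chi=1$. This gives
$$\int_0^1(1-t)^q\,mB^2\,dt<\infty .$$
Since $\int_0^1(1-t)^{-q}m^{-1}dt<\infty$, the Cauchy–Schwarz inequality yields $\int_0^1|B|\,dt<\infty$. Finally, $g+|R|\le C/\eta$ is integrable because $\omega<1$. □

*Proof of Theorem 2.* We verify the equilibrium conditions for both values of $\beta$. Lemma 4 gives the unique strong solution and rational pricing. The rates are bounded on each $[0,T]$ along every path, so they are admissible by Lemma 5(c).

By Lemma 2 and (1),
$$0<W^1\le c\phi(x)/\Phi(x)\le C(1+x^-).$$
Given $V=1$, the process $1/P$ is a positive supermartingale. Therefore
$$\mathbb P\big(\inf_tx_t<-z\mid V=1\big)\le\Phi(-z)/p_0 .$$
The case $V=0$ is symmetric. Thus $\sup_tW^V_t$ is integrable, and (9) shows that the running gains are dominated.

By Lemma 5(b), $W^V_t\le C\ell\langle x_t\rangle\to0$. So by (9), an insider who follows (4) earns $W_0^V$ in expectation given $V$.

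Under any deviation, Lemmas 2 and 3(b) keep $W^V$ positive. By (9), the deviator gains at most $W_0^V-\int_0^1(V-P)\,dZ$. The integrand is bounded, so the conditional expected gain is at most $W_0^V$.

We therefore have an equilibrium, with total profit $K\,\mathbb E\{W_0^V\}=Kc_0\phi(x_0)$. For $\beta=1/2$, every $c_0\in(0,1/K)$ is allowed. □

**Remark 2.** *Insider $i$'s rivals know their own trades, so they can compute the sum of $Z$ and $i$'s position. The feedback $B$ requires $i$ to offset part of the noise, and this sum then tracks a target closely. An insider who skips these trades pushes $u$ down through the term $2seB$ in (10). This starts a war, in which information is released faster.*

**Remark 3.** *The equilibrium does not rely on threats at impossible histories. Under a deviation, $\alpha-\theta^i$ is almost surely square integrable on $[0,T]$. The law of $Y$ on that interval is therefore absolutely continuous with respect to its equilibrium law.*

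## IV. Impact on Price Discovery

Competing insiders can also leave almost all of their information unrevealed. This contrasts with the monopolist of [2] and with the discrete-round market of [10].

**Theorem 3.** *For every $K\ge2$ and every $a>0$, there is a symmetric pure-strategy equilibrium whose closing price $P_1=\lim_{t\to1}P_t$ satisfies*
$$0<P_1<1\ \text{ almost surely},\qquad \mathbb E\{(P_1-p_0)^2\}\le a .$$

*Proof.* Use the equilibrium of Section III with $\beta=3/5$. By Lemma 5(b), $x$ is bounded, so $0<P_1<1$. By (13), the quadratic variation of $P$ before the first war is at most
$$\frac1{2\pi}\Big(\frac{12}5\Big)^2K^2c_0^2\int_0^1(1-t)^{-4/5}dt\le5K^2c_0^2 .$$
Hence
$$\mathbb E\{(P_1-p_0)^2\}\le5K^2c_0^2+C\varepsilon^2/(\gamma\delta)^2 .$$
Choose first $c_0$ and then $\varepsilon$ small. □

## V. Discussion

For binary information, the continuous-time game among identically informed insiders has a continuum of equilibria. The commitment problem plays two roles:

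- It bounds the total profit, and Theorem 2 shows that this bound is the exact supremum for every $K\ge2$.
- Its value function supplies the continuation payoffs that make restraint self-enforcing.

The results have three limits. First, we have not decided whether the endpoints $0$ and $\phi(x_0)$ are attained. Second, deviations must be square integrable before the close, as the equilibrium rates are. Third, Lemma 2 uses the fact that every function of a binary value is affine. Existence of nonlinear equilibria for larger supports, including the Gaussian case of [4], remains open.
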